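\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\me}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{center}
{\bf On the equivalence of the low-x evolution kernels\\ for any colour exchange and for the odderon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The next-to-leading order (NLO) kernels of the Reggeon and Wilson-line approaches are known to be equivalent for two Reggeons in a colour singlet, while their three-Reggeon parts are known to differ. We show that one explicit transformation, valid for colourless states of any number of Reggeons and for any $N_c$ and $n_f$, turns the pair interaction of the linearized NLO Balitsky--JIMWLK equation into the nonforward NLO BFKL kernel in every colour representation. The same transformation removes the discrepancy of the $3\to3$ odderon kernels, so the complete NLO odderon equations are equivalent. It also gives a closed expression for the $3\to3$ kernel in an arbitrary colour state. This expression is gauge invariant and symmetric between projectile and target.
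\end{abstract}

\section{Introduction}

High energy evolution in QCD has two standard descriptions. In the Balitsky--Fadin--Kuraev--Lipatov (BFKL) approach \cite{BFKL} the evolving objects are Reggeized gluons. Their pair interaction is known in the next-to-leading order (NLO) for any momentum transfer and any colour representation \cite{FFP,FG,FF}. States of more than two Reggeons obey the Bartels--Kwiecinski--Praszalowicz (BKP) equation \cite{BKP}. In the NLO it also contains a connected $3\to3$ interaction, which Bartels, Fadin, Lipatov and Vacca found for the odderon \cite{BFLV}.

The other description uses Wilson lines, which obey the Balitsky--JIMWLK equation \cite{B,JIMWLK}. Its NLO form is known for the dipole \cite{BC08}, for the interaction of three lines \cite{G13}, and for a general colourless operator \cite{BC13,KLM}.

The NLO kernels of the two approaches do not coincide. They may still be equivalent, because radiative corrections can be moved between a kernel and the impact factors. Fadin, Fiore and Grabovsky \cite{FFG1} showed that for forward colour singlet scattering most of the difference is a commutator generated by a change of the energy scale. Two terms remained. One reflects the renormalization scale, and the other, proportional to $\zeta(3)$, disappeared after an integral was corrected in Ref.~\cite{BC09}. The same authors then found an operator which works for nonforward scattering \cite{FFG2}. Their result concerns two Reggeons in a colour singlet, with a wave function symmetric in the coordinates.

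To our knowledge the NLO kernels have not been matched beyond this case. Grabovsky \cite{G13} found that the connected odderon kernel obtained from Wilson lines differs from that of Ref.~\cite{BFLV}, and suggested that a transformation should connect the whole kernels. The equivalence is also stated as an expectation in Ref.~\cite{BG}. Recent work on rapidity schemes \cite{BCKM} applies similarity transformations within the Wilson-line approach.

In this paper we extend the operator of Ref.~\cite{FFG2} to any number of Reggeons and prove that it matches both the pair kernels in all colour channels and the $3\to3$ odderon kernels. We also obtain the $3\to3$ kernel for arbitrary colour. Our main tool is the functional identity of the forward kernels in the momentum and coordinate spaces, observed in Ref.~\cite{FFG1}. It applies also to the building blocks of the nonforward kernel.

Section 2 collects the known kernels. Section 3 defines the transformation and states the result. Section 4 linearizes the Wilson-line Hamiltonian. Sections 5 and 6 compare the triple and the pair interactions, and Section 7 is a summary. The integrals are calculated in the appendices.

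\section{General overview}

We write transverse vectors as complex numbers, with $q\cdot r=\mathrm{Re}\,\bar qr$. Reggeon $i$ has coordinate $r_i$, initial momentum $q_i'$, final momentum $q_i$ and colour generators $(T_i^a)^{bc}=-if^{abc}$. Fundamental generators are denoted $T_F^a$. We put
\[
k_i=q_i-q_i',\qquad \xi_i=q_i\bar q_i',\qquad \tau_{ij}=T_i^aT_j^a,
\]
\begin{equation}
\lambda=\frac{\alpha_s(\mu^2)}{2\pi^2},\qquad \beta=\frac{11}{6}-\frac{n_f}{3N_c},\qquad
c=\frac{67}{18}-\zeta(2)-\frac{5n_f}{9N_c}.
\end{equation}
For an operator acting on two or three Reggeons, $\me{\ldots}$ is its momentum space matrix element, multiplied by $\prod|q_i|^2$, without the delta function of total momentum.

The $n$-Reggeon wave functions are Bose symmetric overall colour singlets, so $\sum_{j\ne i}\tau_{ij}=-N_c$. A pair inside such a state can be in any representation. Impact factors of colourless particles vanish when any $q_i=0$. Therefore, as in the M\"obius representation, terms of a wave function which are independent of one of the coordinates are discarded. All operator equalities are understood in this sense.

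\subsection{The Reggeon kernel}

We regulate gluon momenta by $|k|>m$, with $m\to0$. For the pair $12$ let $k=k_1=-k_2$, $q=q_1+q_2$ and
\begin{equation}
A=\frac{q_1'q_2}{k},\quad B=\frac{q_1q_2'}{k}=A+q,\quad Z=\bar AB=\frac{\xi_1\bar\xi_2}{|k|^2},\quad Z+\bar Z=|A|^2+|B|^2-|q|^2 .
\end{equation}
The leading order kernel is
\begin{equation}
\K^{(B)}=\sum_{i<j}K_{ij}+\sum_i\omega(q_i),\qquad \me{K_{12}}=-\lambda\tau_{12}(Z+\bar Z),\qquad
\omega(q)=-\pi\lambda N_c\ln\frac{|q|^2}{m^2}. \label{born}
\end{equation}
Colour conservation lets us distribute the trajectories among the pairs. With NLO accuracy the pair kernel is then \cite{FFP,FG,FF}
\begin{equation}
\K_{12}=-\frac{\tau_{12}}{N_c}\,P+X_{12}\,S+n_fX^F_{12}\,S^F,\qquad
X_{12}=T_1^aT_1^bT_2^bT_2^a=\tau_{12}^2+\frac{N_c}{2}\tau_{12}. \label{pair}
\end{equation}
The matrix element of $X_{12}$ is the crossed box $\mathrm{tr}(T^{a_1}T^{b_1}T^{a_2}T^{b_2})$. That of $X_{12}^F$ is $\mathrm{tr}(T_F^{a_1}T_F^{b_1}T_F^{a_2}T_F^{b_2})+(b_1\leftrightarrow b_2)$. Both annihilate colour antisymmetric pairs. The operators $S$ and $S^F$ are the ``symmetric'' gluon part and the ``Abelian'' quark part. They are infrared finite and vanish at $q_1'=0$ and at $q_2'=0$. We shall not need their explicit form.

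The planar part $P$ is the sum of two trajectories and twice the real part of the antisymmetric octet kernel. It is given by Eq.~(33) of Ref.~\cite{FFGP}, with the quark terms in Section 2 of Ref.~\cite{BFLV}:
\begin{align}
\me{P}={}&\lambda N_c(Z+\bar Z)\rho(|k|^2)+\frac{\pi\lambda^2N_c^2}{4}\R\nonumber\\
&+|q_1q_2|^2\delta(k)\Big[6\pi^2\lambda^2N_c^2\zeta(3)-\pi\lambda N_c\sum_{i=1,2}\int_{m^2}^{|q_i|^2}\frac{ds}{s}\rho(s)\Big], \label{P}
\end{align}
where $\rho(s)=1+\pi\lambda N_c\,[c-\beta\ln(s/\mu^2)]$. To write $\R$ we introduce
\[
\ell=\ln\frac{|q|^2}{|k|^2},\quad \ell_i=\ln\frac{|q_i|^2}{|k|^2},\quad \ell_i'=\ln\frac{|q_i'|^2}{|k|^2},\quad V_i=\ell_i-\ell_i',\quad
\zeta_1=-\frac{q_1'}{k},\quad\zeta_2=\frac{q_2'}{k},
\]
\begin{equation}
\D(\zeta)=\mathrm{Li}_2(\zeta)-\mathrm{Li}_2(\bar\zeta)+\frac12\ln|\zeta|^2\ln\frac{1-\zeta}{1-\bar\zeta}.
\end{equation}
Then
\begin{align}
\R={}&|q|^2\big[(\ell-\ell_1)(\ell-\ell_2)+(\ell-\ell_1')(\ell-\ell_2')+\tfrac12(V_1^2+V_2^2)\big]-(|A|^2+|B|^2)(V_1^2+V_2^2)\nonumber\\
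&+\tfrac12(|A|^2-|B|^2)\big[V_1(\ell_1+\ell_1')-V_2(\ell_2+\ell_2')\big]+2(Z-\bar Z)\big[\D(\zeta_1)-\D(\zeta_2)\big]\nonumber\\
&+2\beta\big[|q|^2(\ell_1+\ell_2+\ell_1'+\ell_2'-2\ell)+(|A|^2-|B|^2)(V_2-V_1)\big]. \label{R}
\end{align}
The triangle integral $I$ of Refs.~\cite{FFGP,BFLV} equals $2\D(\zeta_1)/(\xi_1-\bar\xi_1)$, and its coefficient there is $(\xi_1-\bar\xi_1)(Z-\bar Z)$.

The $3\to3$ odderon kernel is constructed as follows \cite{BFLV}. Reggeons 1 and 2 each couple to an on-shell gluon by a Lipatov vertex. Both gluons join Reggeon 3 in the two-gluon production vertex. The product $\T(\eta)$ of these vertices depends on the relative rapidity $\eta$ of the gluons. At $\eta\to\pm\infty$ it becomes $\me{K_{13}K_{23}}$ and $\me{K_{23}K_{13}}$, which fixes its normalization. These rapidity ordered iterations are already generated by the leading order equation and are subtracted:
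\begin{equation}
\me{\K_3^{\rm odd}}=\int_{-\infty}^{\infty}d\eta\,\big[\T(\eta)-\theta(\eta)\T(\infty)-\theta(-\eta)\T(-\infty)\big]+\text{cyclic permutations}. \label{odd}
\end{equation}

\subsection{The Wilson-line Hamiltonian}

A colourless functional of Wilson lines evolves in rapidity as $d\mathcal F/dY=H\mathcal F$. Let $L_x^aU_r=\delta(x-r)T_F^aU_r$ and $R_x^aU_r=\delta(x-r)U_rT_F^a$. With $U^{ab}$ the adjoint line, put
\[
Q_x^a(z)=U_z^{ab}R_x^b-L_x^a,\qquad \tilde Q_x^a(z)=U_z^{ba}L_x^b-R_x^a .
\]
The operators $L$ and $R$ do not act on the factors $U_z$, $U_{z'}$ inside $H$. The triple interaction, Eqs.~(18) and (19) of Ref.~\cite{BC13}, is generated by
\begin{equation}
H_3=i\lambda^2\!\int_{x,y,w,z,z'}\!\!\kappa(x,y,w;z,z')f^{abc}\Big[\big(\tilde Q_x^a(z)\tilde Q_y^b(z')\big)_sR_w^c-\big(Q_x^a(z)Q_y^b(z')\big)_sL_w^c\Big]. \label{H3}
\end{equation}
Here $(\ldots)_s$ is the average of the two orderings. With $u=w-z$, $v=w-z'$ and Cartesian indices $i,j$,
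\[
\kappa=\frac{(x-z)_i(y-z')_j}{|x-z|^2|y-z'|^2}\Big[\frac{\delta_{ij}}{|u-v|^2}-\frac{2u_iv_j}{|u|^2|v|^2}+\frac{2(u-v)_iv_j}{|u-v|^2|v|^2}-\frac{2u_i(u-v)_j}{|u|^2|u-v|^2}\Big]\ln\frac{|u|^2}{|v|^2}.
\]
In the circular basis the $(--)$ component of the bracket vanishes. The $(-+)$ component is $2\big(\frac1{u-v}-\frac1u\big)\big(\frac1{\bar u-\bar v}+\frac1{\bar v}\big)$. Hence
\begin{equation}
\kappa=\mathrm{Re}\,\frac{\varphi(w-z,w-z')}{(\bar x-\bar z)(y-z')},\qquad
\varphi(u,v)=\frac{\bar uv}{u\bar v\,|u-v|^2}\ln\frac{|u|^2}{|v|^2}. \label{kappa}
\end{equation}
This function is odd under $(x,z)\leftrightarrow(y,z')$.

The remaining terms of the NLO Hamiltonian \cite{KLM} are bilinear in $L$ and $R$, and reordering the factors in $H_3$ only produces terms of the same types. Since $U=1$ is a fixed point, they can be arranged as (cf.\ Ref.~\cite{CH15})
\begin{align}
H={}&H_3+\int_{x,y,z}h\;Q_x^a(z)Q_y^a(z)+\int_{x,y,z,z'}\Big\{h_Gf^{acd}f^{bef}(U_z-U_{z'})^{ce}(U_z-U_{z'})^{df}\nonumber\\
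&+n_fh_F\,\mathrm{tr}\big[T_F^a(U_z-U_{z'})T_F^b(U_z-U_{z'})^\dagger\big]\Big\}L_x^aR_y^b . \label{H}
\end{align}
The coefficients $h$, $h_G$, $h_F$ are ordinary functions of the integration points, symmetric in $x,y$. On colourless functionals they can be chosen to vanish at $x=y$.

As in Ref.~\cite{KLM}, we shall fix $h$ by the dipole equation. Let $u_i=r_i-z$, $r=r_1-r_2$ and
\begin{equation}
d=\frac{|r|^2}{|u_1u_2|^2},\quad \Lambda=\ln\frac{|r|^2}{|u_1|^2}\ln\frac{|r|^2}{|u_2|^2},\quad
g_\beta=d\Big[c+\beta\ln\frac{|r|^2}{r_0^2}\Big]+\beta\Big[\frac1{|u_2|^2}-\frac1{|u_1|^2}\Big]\ln\frac{|u_2|^2}{|u_1|^2}.
\end{equation}
In the linearized equation for the dipole $(r_1,r_2)$, the coefficient of the dipole $(r_1,z)$ is \cite{BC08,FFG2}
\begin{equation}
\lambda N_c\,d+\pi\lambda^2N_c^2\,(g_\beta-d\Lambda). \label{BK}
\end{equation}
We use the conventional $\overline{MS}$ scale, $r_0^2=4e^{-2\gamma_E}/\mu^2$, as explained in Ref.~\cite{FFG1}.

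\section{The transformation of the kernel}

Following Ref.~\cite{CH13}, put $U=\exp(iW^aT_F^a)$. The part of $H$ which preserves the degree in $W$ defines a kernel $\K_W$ for the correlators $\langle W^{a_1}(r_1)\cdots W^{a_n}(r_n)\rangle$. Amplitudes are unchanged in the NLO if $\K_W$ is replaced by $(1-O)\K_W(1+O)$, with $O\sim\alpha_s$, and the impact factors are changed accordingly. We take
\begin{equation}
O=-\frac12\sum_{i<j}K_{ij}^{\ln}+\frac{\pi\lambda N_c}{4}\sum_i\Big[\ln^2|q_i|^2-\ln^2m^2-2\beta\ln|q_i|^2\Big],\qquad
\me{K_{12}^{\ln}}=\me{K_{12}}\ln|k|^2 . \label{O}
\end{equation}
The unit of momentum is irrelevant, since changing it adds to $O$ a constant and a multiple of $\K^{(B)}$. For $n=2$, Eq.~(\ref{O}) is the operator of Ref.~\cite{FFG2}, with the running coupling transformation used there included.

\medskip\noindent{\bf Result.} {\it For colourless states of any number of Reggeons, for any $N_c$, $n_f$ and momenta, with NLO accuracy
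\begin{equation}
\K_W+[\K^{(B)},O]=\sum_{\rm pairs}\K_{ij}+\sum_{\rm triples}\K_3 . \label{main}
\end{equation}
Here $\K_{ij}$ is the BFKL kernel (\ref{pair}), and
\begin{equation}
\me{\K_3}=-\frac{\lambda^2}{2}\sum_{\rm perm}\tau_{13}\tau_{23}\,(F_{123}+G_{123}), \label{K3}
\end{equation}
where the sum runs over the six permutations of the triple and, with $t_1=q_3+k_1$,
\begin{equation}
F_{123}=\frac{\xi_1\bar\xi_2}{k_1k_2}\frac{t_1}{\bar t_1}\ln\frac{|t_1|^4}{|k_1k_2|^2}+\cc,\qquad
G_{123}=\frac{\xi_1\bar\xi_2}{|k_3|^2}\Big(\frac{|q_3'|^2}{\bar k_1k_2}-\frac{|q_3|^2}{k_1\bar k_2}\Big)\ln\frac{|k_2|^2}{|k_1|^2}+\cc \label{FG}
\end{equation}
The kernel (\ref{K3}) is symmetric under the exchange of the initial and final states and vanishes when any Reggeon momentum does. In the odderon channel it equals the BKP kernel (\ref{odd}).}

\medskip
The next three sections give the proof.

\section{The Wilson-line kernel in the linear regime}

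Let $M_x^{ab}=f^{abc}W^c(x)$ and $D_x^a=-i\delta/\delta W^a(x)$. The adjoint line is $e^M$, and $L=(1+M/2+\ldots)D$, $R=(1-M/2+\ldots)D$. Therefore
\[
Q_x(z)=(1+\tfrac12M_z)\,\mathsf a_x(z)+\ldots,\quad \tilde Q_x(z)=-(1-\tfrac12M_z)\,\mathsf a_x(z)+\ldots,\quad \mathsf a_x(z)=(M_z-M_x)D_x .
\]
Define $\Delta(z)W(r)=W(z)-W(r)$, and let $\Delta_i(z)$ be this operation on the $i$-th argument of a wave function. The terms of Eq.~(\ref{H3}) which lower the degree cancel. By the Jacobi identity, those which preserve it are $\lambda^2\int\kappa\,\big(\mathsf a_x^a(z)\mathsf a_y^b(z')\big)_s\mathsf b_w^{ab}$, where the first order operators $\mathsf a$ and $\mathsf b$ act as
\[
\mathsf a_x^a(z)W(r)=\delta(x-r)T^a\Delta(z)W(r),\qquad
\mathsf b_w^{ab}W(r)=\delta(w-r)\big[T^aT^b\Delta(z')-T^bT^a\Delta(z)\big]W(r).
\]
They do not act on $W(z)$ or $W(z')$. So when two of them act on the same Reggeon, the earlier $\Delta$ is replaced by $-1$, and the later colour matrix stands on the right.

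Write $\kappa_{ijk}=\kappa(r_i,r_j,r_k;z,z')$. When the three operators act on different Reggeons we get
\begin{equation}
\K_{W,3}=2\lambda^2\sum_{\rm perm}\tau_{13}\tau_{23}\int_{z,z'}\kappa_{123}\,\Delta_1(z)\Delta_2(z')\Delta_3(z'). \label{W3}
\end{equation}
There are three other cases: $\mathsf b$ shares a Reggeon with one $\mathsf a$; both $\mathsf a$ act on Reggeon 1 and $\mathsf b$ on Reggeon 2; all three act on Reggeon 1. Using $T^aT^bT^a=N_cT^b/2$, we find that they give $\lambda^2\int_{z,z'}$ of, respectively,
\begin{align}
&\tfrac12N_c\tau_{12}\big[(\kappa_{121}-\kappa_{122})\Delta_1(z)\Delta_2(z')+(z\leftrightarrow z')\big],\label{c1}\\
&\tfrac12X_{12}\kappa_{112}\big[\Delta_1(z)+\Delta_1(z')\big]\big[\Delta_2(z)-\Delta_2(z')\big]
-\tfrac14N_c\tau_{12}\big[\kappa_{112}\Delta_1(z)\Delta_2(z)+(z\leftrightarrow z')\big],\label{c2}\\
&\tfrac14N_c^2\big[\kappa_{111}\Delta_1(z)+(z\leftrightarrow z')\big].\label{c3}
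\end{align}
The first line is complete for the pair. The other two have counterparts with $1\leftrightarrow2$.

Some separate terms here diverge logarithmically at large $z\sim z'$, and exchanging the integrations in them would change the coefficient of $\zeta(3)$. We therefore first replace one $N_c$ in Eq.~(\ref{c3}) by $-\sum_{j\neq1}\tau_{1j}$ and join this term to Eq.~(\ref{c2}). The combination $\kappa_{112}\Delta_1(z)\Delta_2(z)+\kappa_{111}\Delta_1(z)$ is absolutely integrable, and so is $\kappa_{121}-\kappa_{122}$. Let $E_{ijk}=\int_{z'}\kappa_{ijk}$. Appendix A gives
\begin{equation}
E_{ijj}=0,\qquad E_{212}-E_{112}=-\frac\pi2\,d\Lambda,\qquad \int_zE_{121}=-4\pi^2\zeta(3). \label{E}
\end{equation}
In particular $E_{111}=0$, so the joined term is proportional to $\tau_{12}\Delta_1(z)\Delta_2(z)$.

The $h$ term of Eq.~(\ref{H}) has the same form. The $h_G$ and $h_F$ terms are proportional to $[\Delta_1(z)-\Delta_1(z')][\Delta_2(z)-\Delta_2(z')]$, with colour factors $X_{12}$ and $X_{12}^F$. Thus the pair part of $\K_W$ has the structure (\ref{pair}), with operators $P_W$, $S_W$, $S_W^F$. The last two annihilate functions of a single coordinate, and
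\begin{equation}
P_W=-\lambda N_c\int_z(d+\pi\lambda N_c\,g)\Delta_1(z)\Delta_2(z)-\lambda^2N_c^2\int_{z,z'}(\kappa_{121}-\kappa_{122})\Delta_1(z)\Delta_2(z'). \label{PW}
\end{equation}

To find $g$, take two Reggeons in a singlet, where $X_{12}=N_c^2/2$. The NLO coefficient of $\psi(r_1,z)$ comes from Eq.~(\ref{PW}) and from the first term of Eq.~(\ref{c2}). It equals $\lambda^2N_c^2(\pi g+E_{212}-E_{211}-E_{112})$. Comparison with Eq.~(\ref{BK}) gives
\begin{equation}
g=g_\beta-\tfrac12\,d\Lambda . \label{g}
\end{equation}

Two formulas take these operators to the momentum space. The first is elementary:
\begin{equation}
\frac{1}{\bar r_j-\bar z}\,\Delta_j(z)e^{iq_j'\cdot r_j}=\frac{i}{2\pi}\int d^2k_j\,e^{iq_j\cdot r_j-ik_j\cdot z}\,\frac{\xi_j}{\bar k_j|q_j|^2}. \label{vertex}
\end{equation}
For $1/(r_j-z)$ the last fraction is conjugated. The second is the functional identity. If $f$ is locally integrable and $f(su,sv)=f(u,v)/|s|^2$ for all complex $s\ne0$, the substitution $v=su$ gives
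\begin{equation}
\hat f(p_1,p_2)\equiv\int\frac{d^2u\,d^2v}{(2\pi)^2}e^{-ip_1\cdot u-ip_2\cdot v}f(u,v)=\int d^2s\,f(1,s)\,\delta(\bar p_1+s\bar p_2)=f(\bar p_2,-\bar p_1). \label{FI}
\end{equation}

\section{Comparison of the kernels: triple interaction}

The function $\varphi$ satisfies the conditions of Eq.~(\ref{FI}). After Eq.~(\ref{vertex}) is applied to Reggeons 1 and 2, the integral in Eq.~(\ref{W3}) becomes $(2\pi)^2[\hat\varphi(-k_1,t_1)-\hat\varphi(-k_1,-k_2)]$. Hence
\begin{equation}
\me{\K_{W,3}}=-\lambda^2\sum_{\rm perm}\tau_{13}\tau_{23}\Big\{\frac{\xi_1\bar\xi_2}{k_1k_2}\Big[\frac{t_1}{\bar t_1}\ln\frac{|t_1|^2}{|k_1|^2}-\frac{k_2}{\bar k_2}\frac{|q_3|^2}{|k_3|^2}\ln\frac{|k_2|^2}{|k_1|^2}\Big]+\cc\Big\}. \label{W3mom}
\end{equation}
This is not symmetric under $q_i\leftrightarrow q_i'$, even for the odderon, and so it cannot be the BKP kernel.

The three-Reggeon part of the commutator is
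\begin{equation}
-\frac{\lambda^2}{2}\sum_{\rm perm}\tau_{13}\tau_{23}\,J\ln\frac{|k_2|^2}{|k_1|^2},\qquad
J=\frac{(\xi_1\bar q_3t_1+\cc)(\xi_2\bar t_1q_3'+\cc)}{|k_1k_2t_1|^2}, \label{C3}
\end{equation}
since $\me{K_{13}K_{23}}=\lambda^2\tau_{13}\tau_{23}J$. Put $t_2=q_3+k_2$. From $q_3q_3'=t_1t_2-k_1k_2$ we have
\begin{equation}
J=\frac{\xi_1\xi_2\bar\xi_3+\xi_1\bar\xi_2\,t_1\bar t_2}{|k_1k_2|^2}-\frac{\xi_1\bar\xi_2}{k_1k_2}\frac{t_1}{\bar t_1}+\cc \label{J1}
\end{equation}
Next, $k_3t_1=-k_2q_3-k_1q_3'$ and $k_3t_2=-k_1q_3-k_2q_3'$, so that
\[
|k_3|^2t_1\bar t_2=\bar k_1k_2|q_3|^2+k_1\bar k_2|q_3'|^2+|k_2|^2\xi_3+|k_1|^2\bar\xi_3 .
\]
Consequently
\begin{equation}
J=\frac{\xi_1\bar\xi_2}{k_1k_2}\Big[\frac{k_2}{\bar k_2}\frac{|q_3|^2}{|k_3|^2}+\frac{k_1}{\bar k_1}\frac{|q_3'|^2}{|k_3|^2}-\frac{t_1}{\bar t_1}\Big]
+\frac{|k_1|^2\bar\xi_1\xi_2\xi_3+|k_2|^2\xi_1\bar\xi_2\xi_3+|k_3|^2\xi_1\xi_2\bar\xi_3}{|k_1k_2k_3|^2}+\cc \label{J2}
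\end{equation}
The last fraction is totally symmetric. The colour factor $[\tau_{13},\tau_{23}]=if^{abc}T_1^aT_2^bT_3^c$ is cyclically symmetric, so in Eq.~(\ref{C3}) this fraction is multiplied by
\[
if^{abc}T_1^aT_2^bT_3^c\Big(\ln\frac{|k_2|^2}{|k_1|^2}+\ln\frac{|k_3|^2}{|k_2|^2}+\ln\frac{|k_1|^2}{|k_3|^2}\Big)=0 .
\]
Adding the rest of Eq.~(\ref{C3}) to Eq.~(\ref{W3mom}) gives Eq.~(\ref{K3}).

No delta functions are lost in this step. The cancellation requires the cutoff on all three $k_i$, whereas Eq.~(\ref{C3}) has it on $k_1$ and $k_2$. Imposing it on $k_3$ can matter only where all $k_i\sim m$. There the leading term is odd under $k_1\leftrightarrow k_2$ and integrates to zero. In Eq.~(\ref{W3}) the large distance cutoff could only add a constant to the term with all $\Delta_i$ replaced by $-1$. That term has the totally antisymmetric colour factor, so a constant drops out of the sum over permutations.

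The stated properties follow from Eq.~(\ref{FG}). Under $q_i\leftrightarrow q_i'$ we have $k_i\to-k_i$, $\xi_i\to\bar\xi_i$ and $t_1\to t_2$. Hence $F_{123}\to F_{213}$ and $G_{123}\to-G_{123}=G_{213}$. Transposition takes $\tau_{13}\tau_{23}$ to $\tau_{23}\tau_{13}$, so Eq.~(\ref{K3}) is symmetric. The factor $\xi_1\bar\xi_2$ vanishes with the momenta of Reggeons 1 and 2. At $q_3=0$ one has $t_1=k_1$ and $|q_3'|=|k_3|$, which gives $F_{123}+G_{123}=0$. The case $q_3'=0$ follows by the symmetry.

For the odderon every $\tau_{ij}=-N_c/2$, and $G$ cancels in the sum:
\begin{equation}
\me{\K_3}=-\frac{\lambda^2N_c^2}{8}\sum_{\rm perm}F_{123}. \label{K3odd}
\end{equation}
On the Reggeon side, the product of vertices calculated in Appendix C is
\begin{equation}
\frac{4\T(\eta)}{\lambda^2N_c^2}=\frac{\xi_1\xi_2\bar\xi_3+\xi_1\bar\xi_2\,t_1\bar t_2}{|k_1k_2|^2}
-\frac{\xi_1\bar\xi_2}{k_1k_2}\frac{t_1^2}{|t_1|^2+|k_1k_2|e^{-\eta}}
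-\frac{\xi_1\bar\xi_2}{\bar k_1\bar k_2}\frac{\bar t_2^{\,2}}{|t_2|^2+|k_1k_2|e^{\eta}}+\cc \label{T}
\end{equation}
We insert it in Eq.~(\ref{odd}) and use $\int d\eta\,[(1+se^{-\eta})^{-1}-\theta(\eta)]=-\ln s$. The integral is $-\lambda^2N_c^2(F_{123}+F_{213})/8$, and the cyclic sum gives Eq.~(\ref{K3odd}). Thus $\K_3=\K_3^{\rm odd}$.

\section{Comparison of the kernels: pair interaction}

\subsection{The planar part at $k\ne0$}

For the double integral in Eq.~(\ref{PW}) we use Eq.~(\ref{vertex}) on one Reggeon and Eq.~(\ref{Ups}) of Appendix A on the other. The result is
\begin{equation}
\me{{\textstyle\int_{z,z'}}(\kappa_{121}-\kappa_{122})\Delta_1(z)\Delta_2(z')}=-\frac\pi2\Big[Z\big(\overline{\Phi(\zeta_1)}+\Phi(\zeta_2)\big)+\cc\Big], \label{double}
\end{equation}
with $\Phi(\zeta_i)=\ell_i'V_i/2-\D(\zeta_i)$.

The matrix element of $\int_zg\,\Delta_1(z)\Delta_2(z)$ is
\begin{equation}
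\hat g(q_1,q_2)-\hat g(q_1,-k)-\hat g(k,q_2)+\hat g(k,-k), \label{four}
\end{equation}
where $g$ is regarded as a function of $u_1,u_2$. At nonzero momenta, terms of $g$ or $\hat g$ depending on only one argument do not contribute. Up to such terms
\[
g_\beta=-\frac{2u_1\cdot u_2}{|u_1u_2|^2}\Big[c+\beta\ln\frac{|u_1u_2|}{r_0^2}\Big]
+\beta\Big[\frac{1}{|u_1|^2}\ln\frac{|r|^2}{|u_2|^2}+\frac{1}{|u_2|^2}\ln\frac{|r|^2}{|u_1|^2}-\frac{2u_1\cdot u_2}{|u_1u_2|^2}\ln\frac{|r|^2}{|u_1u_2|}\Big].
\]
The first part is a sum of products. It is transformed by the rules $u/|u|^2\to-ip/|p|^2$ and $\ln(|u|^2/r_0^2)\to\ln(\mu^2/|p|^2)$. The second part and $d\Lambda$ obey the functional identity (\ref{FI}). With $p=p_1+p_2$, and again up to functions of one argument,
\begin{equation}
\hat g(p_1,p_2)=\frac{|p|^2}{|p_1p_2|^2}\Big[c+\beta\ln\frac{\mu^2|p|^2}{|p_1p_2|^2}-\frac12\ln\frac{|p|^2}{|p_1|^2}\ln\frac{|p|^2}{|p_2|^2}\Big]. \label{ghat}
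\end{equation}
The leading order term is the coefficient of $c$. Eqs.~(\ref{double})--(\ref{ghat}) show that $\me{P_W}$ is given by the first line of Eq.~(\ref{P}), with $\R$ replaced by
\begin{align}
\R_W={}&(Z+\bar Z)(\ell_1'V_1+\ell_2'V_2)+2(Z-\bar Z)\big[\D(\zeta_1)-\D(\zeta_2)\big]+2|q|^2(\ell-\ell_1)(\ell-\ell_2)\nonumber\\
&+2|A|^2\ell_1'V_1+2|B|^2\ell_2'V_2+4\beta\big[|q|^2(\ell_1+\ell_2-\ell)-|A|^2V_1-|B|^2V_2\big].
\end{align}

The pair part of $[\K^{(B)},O]$ has two pieces. Commuting the one-Reggeon terms of Eqs.~(\ref{born}) and (\ref{O}) with the exchange terms adds to $\R_W$ the quantity
\begin{equation}
\R_1=(Z+\bar Z)\sum_{i=1,2}V_i\,(2\beta-\ell_i-\ell_i').
\end{equation}
The second piece is calculated in Appendix B:
\[
-\tfrac12\me{[K_{12},K_{12}^{\ln}]}=\tfrac12\pi\lambda^2\tau_{12}^2\,\R_2,
\]
\begin{equation}
\R_2=\tfrac12(V_1+V_2)\big[(|A|^2-|B|^2)(V_1-V_2)+|q|^2(2\ell-\ell_1-\ell_2-\ell_1'-\ell_2')\big]. \label{R2}
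\end{equation}
Since $\tau_{12}^2=X_{12}-N_c\tau_{12}/2$, its planar part adds $\R_2$ to $\R_W$.

We now compare $\R_W+\R_1+\R_2$ with Eq.~(\ref{R}). The dilogarithms agree. After substituting $Z+\bar Z=|A|^2+|B|^2-|q|^2$, the coefficient of $|A|^2$ in both expressions is
\[
\tfrac12V_1(3\ell_1'-\ell_1)+\tfrac12V_2(\ell_2'-3\ell_2)+2\beta(V_2-V_1).
\]
That of $|B|^2$ follows by $1\leftrightarrow2$. The coefficient of $\beta|q|^2$ in both is $2(\ell_1+\ell_2+\ell_1'+\ell_2'-2\ell)$. The other terms with $|q|^2$ agree because
\[
\sum_i\ell_iV_i+\frac{V_1+V_2}2\Big(2\ell-\sum_i(\ell_i+\ell_i')\Big)=(\ell-\ell_1')(\ell-\ell_2')-(\ell-\ell_1)(\ell-\ell_2)+\frac{V_1^2+V_2^2}2 .
\]
Therefore
\begin{equation}
\R_W+\R_1+\R_2=\R .
\end{equation}
No symmetry of the wave function has been used.

\subsection{The planar part at $k=0$}

The two planar kernels could still differ by terms supported at $k=0$. Acting on a plane wave, such terms multiply it by a polynomial in $r=r_1-r_2$. It is thus enough to compare the nonoscillating parts of the multipliers at $|r|\to\infty$. Terms of a kernel which are integrable at $k=0$ do not contribute to this limit.

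The commutator is of this kind. The functions $\R_1$ and $\R_2$ are integrable. Where both gluon momenta are of order $m$, the leading term of the integrand of $\R_2$ is odd under their exchange and gives zero.

In an integral with weight $|k|^{-2}$ or $|k|^{-2}\ln|k|^2$, the factor $e^{ik\cdot r}$ is equivalent to the upper cutoff $|k|^2<s_r=4e^{-2\gamma_E}/|r|^2$. So the multiplier for Eq.~(\ref{P}) tends to
\begin{equation}
6\pi^2\lambda^2N_c^2\zeta(3)-\pi\lambda N_c\sum_{i=1,2}\int_{s_r}^{|q_i|^2}\frac{ds}{s}\rho(s). \label{sigma}
\end{equation}

In Eq.~(\ref{PW}) the same rule says that $\Delta_1\Delta_2$ cuts off the singularities of $d$ and $g_\beta$ at $|u_i|^2=\epsilon_i=4e^{-2\gamma_E}/|q_i|^2$. With these cutoffs, angular averaging gives
\[
\int_zg_\beta=\pi\sum_{i=1,2}\int_{\epsilon_i}^{|r|^2}\frac{ds}{s}\Big(c+\beta\ln\frac{s}{r_0^2}\Big).
\]
After $s\to4e^{-2\gamma_E}/s$, this and the leading order term reproduce the second term of Eq.~(\ref{sigma}).

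The remaining coefficients in Eq.~(\ref{PW}) define absolutely convergent, scale invariant integrals. By the Riemann--Lebesgue lemma, $\Delta_1\Delta_2$ can be replaced by 1 in them. Using Eq.~(\ref{E}) and $\int_zd\Lambda=4\pi\zeta(3)$ \cite{FFG1}, we obtain
\[
\lambda^2N_c^2\Big[\frac\pi2\int_zd\Lambda-\int_zE_{121}\Big]=6\pi^2\lambda^2N_c^2\zeta(3).
\]
This is the first term of Eq.~(\ref{sigma}). Hence the planar parts of the two sides of Eq.~(\ref{main}) coincide.

\subsection{The nonplanar part}

The difference of the pair terms in Eq.~(\ref{main}) now has the form $X_{12}\,\delta S+n_fX^F_{12}\,\delta S^F$. Both colour factors select colour symmetric pairs. By Bose symmetry we need $\delta S$ and $\delta S^F$ only on functions $\psi$ symmetric in $r_1,r_2$.

Both operators annihilate functions of a single coordinate. For $S$, $S^F$, $S_W$ and $S_W^F$ this was noted above, and $\R_2$ vanishes at $q_1'=0$ and $q_2'=0$. We can therefore replace $\psi(r_1,r_2)$ by $\psi(r_1,r_2)-\frac12\psi(r_1,r_1)-\frac12\psi(r_2,r_2)$, which vanishes at $r_1=r_2$.

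Section 3 of Ref.~\cite{FFG2} proves Eq.~(\ref{main}) for two Reggeons in a singlet, on symmetric functions vanishing at $r_1=r_2$, for any $n_f$. In the singlet $X_{12}=N_c^2/2$ and $X_{12}^F=-1/(2N_c)$ are both nonzero. It follows that $\delta S$ and $\delta S^F$ vanish on the required functions. This completes the proof of Eq.~(\ref{main}).

\section{Summary}

The operator (\ref{O}) converts the pair interaction of the linearized NLO Balitsky--JIMWLK equation into the NLO BFKL kernel in every colour representation. This includes wave functions antisymmetric in the coordinates, the running coupling terms and the $\zeta(3)$ term. The forward result of Ref.~\cite{FFG1} and the nonforward result of Ref.~\cite{FFG2} concern the case $n=2$. We used the latter only to fix the crossed box colour structures.

The same operator removes the discrepancy found in Ref.~\cite{G13}. Since the pair and the triple interactions both match, the complete NLO BKP equation for the odderon is equivalent to the three-gluon approximation of the evolution of C-odd Wilson-line operators.

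For four or more Reggeons a new colour structure, $f^{abc}T_1^aT_2^bT_3^c$, appears. It was not considered in Ref.~\cite{BFLV}. We have derived its coefficient from Wilson lines and have not calculated it from Reggeon vertices, so for the Reggeon approach this part of Eq.~(\ref{K3}) is a prediction. The symmetry of Eq.~(\ref{K3}) shows that the transformed Wilson-line kernel treats projectile and target alike for every $n$ and $N_c$. Transitions which change the number of Reggeons have not been considered.

\section*{Appendix A}

Define
\begin{equation}
\Phi(\zeta)=-\frac1\pi\int\frac{d^2v\,\ln|v|^2}{(v-\zeta)\,\bar v(\bar v-1)}=\frac12\ln|\zeta|^2\ln\frac{|1-\zeta|^2}{|\zeta|^2}-\D(\zeta). \label{Phi}
\end{equation}
The two expressions are equal because both vanish at infinity and satisfy
\[
\frac{\partial\Phi}{\partial\bar\zeta}=\frac{\ln|\zeta|^2}{\bar\zeta(\bar\zeta-1)} .
\]
In particular $\Phi(1)=0$.

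To integrate Eq.~(\ref{kappa}) over $z'$, rescale $v\to uv$ and use
\[
\frac{v}{(v-\zeta)(v-1)}=\frac1{1-\zeta}\Big(\frac1{v-1}-\frac\zeta{v-\zeta}\Big),\qquad \zeta=\frac{w-y}{w-z}.
\]
This gives
\begin{equation}
\int_{z'}\kappa=-\pi\,\mathrm{Re}\Big[\frac1{\bar x-\bar z}\Big(\frac1{y-z}-\frac1{w-z}\Big)\Phi\Big(\frac{w-y}{w-z}\Big)\Big].
\end{equation}
It vanishes at $y=w$. For $y=r_1$, $w=r_2$ one has $\mathrm{Re}\,\Phi=-\Lambda/2$, which gives the second relation (\ref{E}). For the third, take $\zeta$ as the integration variable and integrate by parts using $1/\bar\zeta=\partial_{\bar\zeta}\ln|\zeta|^2$:
\[
\int_zE_{121}=\pi\,\mathrm{Re}\int\frac{d^2\zeta\,\Phi(\zeta)}{\bar\zeta(\zeta-1)}=-\pi\int\frac{d^2\zeta\,\ln^2|\zeta|^2}{\bar\zeta\,|\zeta-1|^2}
=-\pi^2\Big[\int_0^1\frac{ds\ln^2s}{1-s}+\int_1^\infty\frac{ds\ln^2s}{s(s-1)}\Big]=-4\pi^2\zeta(3).
\]

Eq.~(\ref{double}) requires the integral
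\begin{equation}
\int\frac{d^2u\,d^2v}{(2\pi)^2}\,e^{-ik\cdot v}\big(e^{-iq_1'\cdot u}-1\big)\frac{\varphi(u,v)}{\bar u}
=-\frac i2\,\frac{\bar q_1'}{\bar k\bar q_1}\,\overline{\Phi(\zeta_1)},\qquad q_1=q_1'+k. \label{Ups}
\end{equation}
To prove it, apply $\partial/\partial q_1'$ at fixed $k$. The left side becomes $-\frac i2\hat\varphi(q_1',k)$, and by Eq.~(\ref{FI})
\[
\hat\varphi(q_1',k)=\frac{\bar q_1'}{\bar k\bar q_1}\Big(\frac1{q_1}-\frac1{q_1'}\Big)\ln\frac{|q_1'|^2}{|k|^2}.
\]
The right side has the same derivative. Its pole at $q_1=0$ gives no delta function because $\Phi(1)=0$. Both sides vanish at $q_1'\to\infty$: the oscillating term on the left does so by the Riemann--Lebesgue lemma, and the $u$ integral of the other term is proportional to $\overline{\Phi(1)}$. Liouville's theorem then gives Eq.~(\ref{Ups}).

\section*{Appendix B}

Let the intermediate Reggeon momenta be $p$ and $q-p$, and put $v=(p-q_1)/(p-q_1')$. Then
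\[
-\tfrac12\me{[K_{12},K_{12}^{\ln}]}=\frac{\lambda^2\tau_{12}^2}{2}\int d^2p\,\frac{(Z_a+\bar Z_a)(Z_b+\bar Z_b)}{|p|^2|q-p|^2}\ln|v|^2,
\]
\[
Z_a=\frac{q_1\bar p\,\bar q_2(q-p)}{|p-q_1|^2},\qquad Z_b=\frac{p\,\bar q_1'(\bar q-\bar p)q_2'}{|p-q_1'|^2}.
\]
The cutoffs restrict $\ln|v|^2$ to the interval $(-\ell_m,\ell_m)$, where $\ell_m=\ln(|k|^2/m^2)$. The term $Z_aZ_b$ is proportional to $\int d^2v\,\ln|v|^2/|v|^2=0$. The term $Z_a\bar Z_b$ is a product of a holomorphic and an antiholomorphic form. Their residues at $p=0,q,q_1,q_1'$ bring the integral to
\begin{equation}
\int d^2v\,\Big(\frac Av+\frac q{v-v_1}\Big)\Big(\frac{\bar B}{\bar v}-\frac{\bar q}{\bar v-\bar v_2}\Big)\ln|v|^2+\cc,\qquad v_i=\frac{q_i}{q_i'} . \label{box}
\end{equation}
Here $\ln|v_i|^2=V_i$ and $V_{12}\equiv\ln|v_1-v_2|^2=\ell-\ell_1'-\ell_2'$. Angular averaging and Eq.~(\ref{Phi}) give, respectively,
\[
\int\frac{d^2v\,\ln|v|^2}{(v-v_i)\bar v}=\frac\pi2(\ell_m^2-V_i^2),\qquad
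\mathrm{Re}\int\frac{d^2v\,\ln|v|^2}{(v-v_1)(\bar v-\bar v_2)}=\frac\pi2\big[\ell_m^2+V_1V_2-V_{12}(V_1+V_2)\big].
\]
Since $B=A+q$, we have $A\bar q+\cc=|B|^2-|A|^2-|q|^2$ and $q\bar B+\cc=|B|^2-|A|^2+|q|^2$. The terms with $\ell_m^2$ cancel, and Eq.~(\ref{box}) equals $\pi\R_2$, with $\R_2$ given by Eq.~(\ref{R2}).

\section*{Appendix C}

We use the helicity form of the two-gluon production vertex \cite{FL96,DFM}. Let the Reggeon momenta be $p$ and $p'=p-l_1-l_2$, where $l_1$, $l_2$ are the gluon momenta. Put
\[
\nu=\frac{l_2^+}{l_1^+}=\frac{|l_2|}{|l_1|}e^{-\eta},\quad t_i=p-l_i,\quad s=\frac{|\nu l_1-l_2|^2}{\nu},\quad
\hat t_1=-|t_1|^2-\nu|l_1|^2,\quad \hat t_2=-|t_2|^2-\frac{|l_2|^2}{\nu}.
\]
The colour ordered vertices are
\[
\Gamma(1^+2^+)=\frac{2\bar pp'}{l_1(\nu l_1-l_2)},
\]
\[
\Gamma(1^+2^-)=-2\frac{\bar l_1}{l_1}\Big\{\frac{t_1^2}{\hat t_1}-\frac1s\Big[\frac{l_2^2|p|^2}{\nu|l_1|^2+|l_2|^2}+\frac{l_1|p'|^2}{(1+\nu)\bar l_1}+\frac{\hat t_1l_2}{\nu\bar l_1}
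+t_1\Big(l_1+\frac{|l_2|^2}{\nu\bar l_1}-\frac{1+\nu}{\nu}\,l_2\Big)\Big]\Big\}.
\]
Reversing both helicities conjugates them. The opposite colour order is obtained by $1\leftrightarrow2$, $\nu\to1/\nu$.

For the odderon the two orders have the same colour factor $N_c^2/4$, so only their sum enters:
\begin{align}
\Gamma(1^+2^+)+\Gamma(2^+1^+)&=-\frac{2\bar pp'}{l_1l_2},\nonumber\\
\Gamma(1^+2^-)+\Gamma(2^-1^+)&=-2\Big[\frac{\bar l_1}{l_1}\frac{t_1^2}{\hat t_1}+\frac{l_2}{\bar l_2}\frac{\bar t_2^{\,2}}{\hat t_2}+\frac{t_1\bar t_2}{l_1\bar l_2}\Big].
\end{align}
In the second sum the denominators $1+\nu$ and $\nu|l_1|^2+|l_2|^2$ cancel between the two orders. The coefficient of $-2/s$ is then
\[
t_1\bar t_2\Big(\nu\,\frac{\bar l_1}{\bar l_2}+\frac{l_2}{\nu l_1}-1-\frac{\bar l_1l_2}{l_1\bar l_2}\Big)=s\,\frac{t_1\bar t_2}{l_1\bar l_2}.
\]

Now set $p=q_3$, $p'=q_3'$ and $l_i=-k_i$. Up to a constant, the Lipatov vertex of Reggeon $i=1,2$ is $\xi_i/\bar k_i$ for helicity $+$ and its conjugate for helicity $-$. Summing over helicities gives Eq.~(\ref{T}). At $\eta\to\infty$ its right side becomes Eq.~(\ref{J1}), as the normalization requires.

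\end{document}
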